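\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{jheppub}
\numberwithin{equation}{section}
\newcommand{\bP}{{\bf P}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cO}{{\cal O}}

\title{Odderon and Multi-Reggeon States beyond the Leading Order from the Quantum Spectral Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We extend the BFKL limit of the Quantum Spectral Curve (QSC) of planar ${\cal N}=4$ SYM from two reggeized gluons to any number $N$. The new input is the growth of one gluing function, which has to be at least $e^{2\pi\lceil N/2\rceil|u|}$. With the minimal growth, the QSC reduces at weak coupling to the Baxter equations, quantization conditions and energy of the $SL(2,\mathbb C)$ spin chain, including the Janik--Wosiek odderon. Assuming that the solution expands in $g^2$, we derive a long-range deformation of these equations. It fixes the Regge trajectory of a non-degenerate state through $N-1$ loops, and through $N$ loops for odd $N$. For the odderon this reaches the next-to-next-to-leading order. We write the next-to-leading order system explicitly, show that it has a unique solution, and check it against the known two-gluon eigenvalue at odd conformal spin.}

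\begin{document}
\maketitle

\section{Introduction}

The Quantum Spectral Curve (QSC) \cite{GKLV1,GKLV2} describes the spectrum of planar ${\cal N}=4$ SYM at any coupling $g=\sqrt\lambda/4\pi$, and it can be continued to non-integer Lorentz spin $S$ \cite{GLSV}. Alfimov, Gromov and Kazakov \cite{AGK} took it to the BFKL regime, $S=-1+w$ with $w\sim g^2$, and recovered the leading order (LO) eigenvalue of two reggeized gluons. That eigenvalue is now known at the next-to-next-to-leading order (NNLO) \cite{GLS,CHH}, also for non-zero conformal spin $n$ \cite{CHH,AGS,PS}, and one order higher at $n=0$ \cite{Vel}. Trajectories with additional scalar fields were studied in \cite{KPS,EGP1,EGP2}.

Much less is known about the colour-singlet states of $N\geq3$ reggeized gluons \cite{Bartels,KP}. At LO they are eigenstates of an integrable $SL(2,\mathbb C)$ spin chain \cite{Lipatov,FK} with conserved charges $q_2,\dots,q_N$. Janik and Wosiek solved the case $N=3$, the odderon \cite{JW}, and the general case was solved in \cite{DKKM,KKM}; see also \cite{dVL}. The odderon of \cite{BLV} has $q_3=0$ and shares its eigenvalue with two gluons at odd $n$. The three-gluon kernel is known at the next-to-leading order (NLO) \cite{BFLV}. To our knowledge, however, no eigenvalue with $N\geq3$ and $q_N\neq0$ has been determined beyond LO, and these states have not been identified in the QSC. The extension to more gluons was already proposed in \cite{AGK}.

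Here we carry out this extension. Let $X=\frac12(u+\sqrt{u^2-4g^2})$, and let $[f]_k$ be the coefficient of $X^k$ in the Laurent expansion of $f$ around the cut $[-2g,2g]$. Our main result is that the trajectory $j=1+w$ of an $N$-gluon state is
\begin{equation}\label{main}
iw=g^2\left[\log\frac{z_1\,\dot z_1}{y_1\,\dot y_1}\right]_1+\cO(g^{2K})\,,
\end{equation}
where $y,\dot y,z,\dot z$ solve the second order Baxter equations \eqref{Bax}, with the potential \eqref{pot} and the quantization conditions \eqref{glueK}, \eqref{mom}. In general $K=N$. For odd $N$, and for even $N$ with quasimomentum $\pi$, $K=N+1$. At LO this system is the known spin chain. For the odderon and for the four-gluon states it also determines the NLO and NNLO corrections. The NLO equations for all $N$ are \eqref{NLO}, \eqref{NLOq}, and for the Janik--Wosiek odderon they reduce to \eqref{odd1}, \eqref{odd2}.

The closest earlier work is the asymptotic Baxter--Bethe ansatz of Ekhammar, Gromov and Preti \cite{EGP1,EGP2}. We borrow their observation that the QSC closes on a smaller system when one component of $\omega$ dominates. Their equations are written for any number of ``massless roots'', but the trajectories they identify have two or four, and they leave open whether a larger number has a meaning. The states below have $2N$ such roots. For even $N$ our system may well be a sector of theirs; we have not worked out the dictionary.

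The derivation rests on the QSC equations, on a prescription for the growth of $\omega$, and on a weak coupling scaling ansatz. The last two are stated in section~\ref{sec:N}. As in \cite{AGK}, we do not prove that a solution with this scaling exists to all orders. We construct it at LO, derive the equations it must obey, and prove that the NLO equations are solvable. For $N\geq3$ the corrections are therefore predictions of the QSC, which we have not evaluated numerically. For $N=2$ and odd $n$ the same equations give the NLO eigenvalue of \cite{KL}.

\section{Motivation from the Spin Chain}\label{sec:chain}

We first put the known LO problem in the form in which it will come out of the QSC. We write $f^{[k]}=f(u+ik/2)$ and $f^\pm=f^{[\pm1]}$. For two-component vectors $\xi\wedge\xi'=\xi_1\xi_2'-\xi_2\xi_1'$. The adjugate $M^\sharp$ of a $2\times2$ matrix obeys $M\xi\wedge\xi'=\xi\wedge M^\sharp\xi'$ and $MM^\sharp=\det M$. The conformal weights are
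\begin{equation}
h=\tfrac12(1+\Delta-n)\,,\qquad \dot h=\tfrac12(1+\Delta+n)\,,\qquad n\in\mathbb Z\,.
\end{equation}
We take $2h\notin\mathbb Z$. The other values, including $\Delta=0$, are reached as limits.

Consider the Baxter equation
\begin{equation}\label{Bax0}
y^{[2]}+y^{[-2]}=(2+V)\,y\,,\qquad V=\sum_{k=2}^N\frac{q_k}{u^k}\,,\qquad q_2=-h(h-1)\,,
\end{equation}
and a dotted copy of it, with $q_N\dot q_N\neq0$. A solution is called \emph{pure} if its asymptotics is a single power of $u$ times a series in $1/u$. Let $y$ and $\dot z$ be pairs of pure solutions of \eqref{Bax0}, and let $\dot y$ and $z$ be pairs of pure solutions of the dotted equation:
\begin{equation}\label{as0}
y,\ \dot z\sim(u^h,\,u^{1-h})\,,\qquad \dot y,\ z\sim(u^{1-\dot h},\,u^{\dot h})\,,
\end{equation}
each component with its own non-zero coefficient. We take $y,\dot y$ analytic for ${\rm Im}\,u\geq0$ and $z,\dot z$ analytic for ${\rm Im}\,u\leq0$. The Wronskians $W=y^{[2]}\wedge y$ and $\dot W=\dot y^{[2]}\wedge\dot y$ are non-zero constants. The \emph{gluing problem} is to choose the charges and the coefficients so that
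\begin{equation}\label{glue}
z=M\dot y\,,\qquad \dot z=M^\sharp y
\end{equation}
for one and the same $i$-periodic matrix $M(u)$. Its determinant $\delta=\det M$ is a ratio of Wronskians, hence a non-zero constant.

\paragraph{Behaviour at the origin.}
By \eqref{glue}, $y^{[-2]}\wedge z=\dot z^{[-2]}\wedge\dot y$. So \eqref{Bax0} gives
\begin{equation}\label{tD0}
(2+V)\;y\wedge z=y^{[2]}\wedge z+\dot z^{[-2]}\wedge\dot y\,.
\end{equation}
The right-hand side is regular at $u=0$. Therefore $y\wedge z=-\dot y\wedge\dot z=\cO(u^N)$, which means that $z=Fy+\cO(u^N)$ and $\dot z=\dot F\dot y+\cO(u^N)$ with scalar $F,\dot F$. Rescaling $M$ and the pair $(\dot y,z)$, we normalize
\begin{equation}\label{norm}
F=1+ru+\dots\,,\qquad \dot F=1+\dot ru+\dots\,.
\end{equation}
Then \eqref{tD0} becomes
\begin{equation}\label{D0}
(2+V)\;y\wedge z=W\big(F-\delta/\dot F\big)+\cO(u^N)\,.
\end{equation}

The first equation in \eqref{glue} and its shift by $-i$ give
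\begin{equation}\label{Mform}
M\xi=\frac{z\,(\xi\wedge\dot y^{[-2]})-z^{[-2]}(\xi\wedge\dot y)}{\dot y\wedge\dot y^{[-2]}}
=\frac{\dot V}{\dot W}\,z\,(\xi\wedge\dot y)+\text{regular}\,.
\end{equation}
The second equation, after taking the adjugate, gives $M\xi=-\frac VW\,y\,(\xi\wedge\dot z)+\text{regular}$. Hence $\dot VF/\dot W+V\dot F/W$ is regular. Its two leading poles cancel if
\begin{equation}\label{cr}
c\equiv-\frac{q_N}{W}=\frac{\dot q_N}{\dot W}\,,\qquad
\frac{q_{N-1}}{q_N}+\dot r=\frac{\dot q_{N-1}}{\dot q_N}+r\qquad(q_1\equiv0)\,.
\end{equation}

\paragraph{Relation to the Baxter operator.}
According to \cite[section 2]{DKKM}, the eigenvalues $Q(u,\bar u)$, $u-\bar u\in i\mathbb Z$, of the Baxter operator of the $N$-gluon chain are determined by three properties:
\begin{itemize}
\item[(i)] $\bar u^NQ$ obeys \eqref{Bax0} in $u$ and the dotted equation in $\bar u$.
\item[(ii)] The only singularities of $Q$ are poles of order at most $N$ at $(u,\bar u)=\pm(im,i\bar m)$, with integers $m\geq1$, $\bar m\geq0$.
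\item[(iii)] At large real part, $\bar u^NQ$ is a combination of $u^{h+\dot h}$ and $u^{2-h-\dot h}$.
\end{itemize}
For a solution of \eqref{glue}, put
\begin{equation}\label{QQ}
\bar u^NQ(u,\bar u)=y(u)\wedge z(\bar u)=\dot z(u)\wedge\dot y(\bar u)\,.
\end{equation}
Properties (i) and (iii) are immediate. The first form is regular for ${\rm Im}\,u\geq0\geq{\rm Im}\,\bar u$ and the second for ${\rm Im}\,u\leq0\leq{\rm Im}\,\bar u$. Elsewhere the recursion \eqref{Bax0} produces poles of order at most $N$. Together with $y\wedge z=\cO(u^N)$, this gives (ii).

Conversely, (i) implies $\bar u^NQ=y(u)\wedge M(u)\dot y(\bar u)$ with a periodic $M$. Since $y(u)$ and $y(u+i)$ are independent, (ii) makes $M\dot y$ analytic in the closed lower half-plane, and likewise $M^\sharp y$. By (iii) and its mirror image, $M$ tends to constant diagonal matrices at ${\rm Re}\,u\to\pm\infty$, which is \eqref{as0}. The gluing problem is thus a rewriting of the known quantization conditions.

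The quasimomentum is given by $e^{-i\theta}=Q(0,i)/Q(0,-i)$ \cite[eq.~(2.6)]{DKKM}. The expression \eqref{QQ} equals $-\dot W$ at $(0,i)$ and $\delta\dot W$ at $(0,-i)$, so
\begin{equation}\label{theta}
\delta=(-1)^{N+1}e^{i\theta}\,.
\end{equation}

In \cite[eqs.~(3.2), (3.3)]{KKM} the energy is a sum of four terms $\pm i\partial_\epsilon\log(\epsilon^Nf)$, where $f$ runs over $\dot z_1(i+\epsilon)$, $y_1(-i+\epsilon)$, $z_1(i+\epsilon)$ and $\dot y_1(-i+\epsilon)$. By \eqref{Bax0}, each pole is $V$ or $\dot V$ times the same function at $\epsilon$. The potentials cancel in the sum, leaving
\begin{equation}\label{w0}
iw=g^2(r+\dot r)\,.
\end{equation}

\section{Quantum Spectral Curve -- Generalities}

\paragraph{Q-system.}
We use the following facts from \cite{GKLV2}. The functions $\bP_a$, $\bP^a$, $a=1,\dots,4$, have a single cut $[-2g,2g]$. The functions $\cQ_{a|i}$, $\cQ^{a|i}$ are analytic for ${\rm Im}\,u>-\frac12$, and
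\begin{align}
&\cQ_{a|i}^+-\cQ_{a|i}^-=\bP_a\bQ_i\,,&&\bQ_i=-\bP^a\cQ^\pm_{a|i}\,,&&\bP_a=-\cQ^+_{a|i}\bQ^i\,,\label{Qa}\\
&\cQ^{a|i+}-\cQ^{a|i-}=\bP^a\bQ^i\,,&&\bQ^i=\bP_a\cQ^{a|i\pm}\,,&&\bP^a=\cQ^{a|i+}\bQ_i\,,\label{Qb}
\end{align}
with $\cQ^{a|i}\cQ_{a|j}=-\delta^i_j$ and $\bP_a\bP^a=\bQ_i\bQ^i=0$. A tilde denotes continuation around a branch point $\pm2g$. The functions $\tilde\bQ_i$, $\tilde\bQ^i$ are analytic in the lower half-plane, and
\begin{equation}
\tilde\bQ_i=\omega_{ij}\bQ^j\,,\qquad \tilde\bQ^i=\omega^{ij}\bQ_j\,,\qquad
\tilde\omega_{ij}-\omega_{ij}=\bQ_i\tilde\bQ_j-\bQ_j\tilde\bQ_i\,.
\end{equation}
Here $\omega_{ij}$ is antisymmetric, $i$-periodic, analytic away from the cuts $[-2g,2g]+i\mathbb Z$, and has unit Pfaffian. Its inverse is $\omega^{ij}$. We do not impose left-right or parity symmetry.

\paragraph{Block form.}
Define
\begin{equation}
y=\binom{\bQ_1}{\bQ_3},\quad \dot y=\binom{\bQ^2}{\bQ^4},\quad \eta=\binom{\bQ^1}{\bQ^3},\quad \dot\eta=\binom{\bQ_2}{\bQ_4},\quad
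M=\begin{pmatrix}\omega_{12}&\omega_{14}\\ \omega_{32}&\omega_{34}\end{pmatrix},
\end{equation}
and put $z=\tilde y$, $\dot z=\tilde{\dot y}$. With $\varepsilon\xi=(\xi_2,-\xi_1)^T$, the exact relations become
\begin{align}
z&=M\dot y+\omega_{13}\,\varepsilon\eta\,,& \dot z&=M^\sharp y+\omega_{13}\,\varepsilon\dot\eta\,,\label{bl1}\\
\tilde\eta&=\omega_{24}\,\varepsilon y-(M^\sharp)^T\dot\eta\,,& \tilde{\dot\eta}&=\omega_{24}\,\varepsilon\dot y-M^T\eta\,,\label{bl2}\\
\omega_{13}\,\omega_{24}&=\det M-1\,,& \tilde\omega_{13}-\omega_{13}&=y\wedge z=-\dot y\wedge\dot z\,.\label{bl3}
\end{align}

\paragraph{Functions near the cut.}
We repeatedly use a version of the regularity argument of \cite{MV,AGK}. Since $X+\tilde X=u$ and $X\tilde X=g^2$, any function with square-root branch points obeys
\begin{equation}\label{cut}
[\tilde f]_k=g^{-2k}[f]_{-k}\,.
\end{equation}
All estimates $\cO(g^{2k})$ refer to fixed $u$ away from the cuts. If $f$ and $\tilde f$ are both $\cO(1)$, then by \eqref{cut} $f$ is a power series in $X$ and $\tilde X$. We call the ring of such series $\cR$. For $f\in\cR$, the $g\to0$ limits of $f$ and $\tilde f$ are analytic at $u=0$ and take the same value there. If this value is not zero, $1/f$ and $\log f$ also belong to $\cR$. If $f=\tilde f$, the function has no cut, and no term of its expansion in $g^2$ has a pole at $u=0$. We then call it \emph{regular}.

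\section{Quantum Spectral Curve for $N$ Reggeized Gluons}\label{sec:N}

For every $N$ we keep the charges of the pomeron multiplet: $J_1=2$, $J_2=J_3=0$, $S_1=-1+w$, $S_2=n$. Then $\bP_a\sim(u^{-2},u^{-1},1,u)$ and $\bP^a\sim(u,1,u^{-1},u^{-2})$.

\paragraph{Prescription for the continuation in spin.}
We require the pure asymptotics
\begin{equation}\label{as}
y,\ \dot z\sim u^{-w/2}(u^h,\,u^{1-h})\,,\qquad \dot y,\ z\sim u^{-w/2}(u^{1-\dot h},\,u^{\dot h})\,.
\end{equation}
For $y,\dot y$ these are the standard asymptotics in the upper half-plane. For $z,\dot z$, in the lower half-plane, they are the gluing conditions of \cite{AGS}. For an integer $\ell\geq1$ we also require
\begin{equation}\label{growth}
\omega_{24}=\cO(e^{2\pi\ell|{\rm Re}\,u|})\,,\qquad \omega_{13}=\cO(e^{-2\pi\ell|{\rm Re}\,u|})\,.
\end{equation}
The prescription of \cite{GLSV,AGK,AGS} is $\ell=1$. We take the smallest $\ell$ that the state allows.

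\paragraph{Scaling ansatz.}
We assume that $\bP_a$, $\bP^a$, $\cQ_{a|i}$, $\cQ^{a|i}$, $M$, $w/g^2$ and
\begin{equation}
\cB\equiv g^{2N}\omega_{24}
\end{equation}
expand in non-negative powers of $g^2$, with poles only where the cuts collapse, and that \eqref{as} and \eqref{growth} hold term by term. The leading $\bP$'s are given next. For $N=2$ this is the scaling of \cite{AGK}.

\subsection{Leading order solution}

With $V,\dot V$ as in \eqref{Bax0}, we take
\begin{equation}\label{PLO}
\begin{aligned}
\bP_a&=\Big(V,\ \ uV,\ \ i+\tfrac i2u^2V,\ \ iu+\tfrac i6u(u^2+1)V\Big)\,,\\
\bP^a&=\Big(iu+\tfrac i6u(u^2+1)\dot V,\ \ -i-\tfrac i2u^2\dot V,\ \ u\dot V,\ \ -\dot V\Big)\,.
\end{aligned}
\end{equation}
For $N=2$, $n=0$ these are the functions of \cite{AGK}, up to rescaling. To solve \eqref{Qa} and \eqref{Qb}, introduce the column $e=(1,u)^T$, the row $\check e=(u,-1)$ and the matrix
\begin{equation}
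{\sf m}=-i\begin{pmatrix}\frac12(u^2+\frac14)&-u\\[2pt] \frac13u(u^2+\frac14)&-\frac12(u^2+\frac14)\end{pmatrix},\qquad {\sf m}^+-{\sf m}^-=e\,\check e\,.
\end{equation}
Then $\bP_a=(Ve,\ V{\sf m}^+e+ie)$ and $\bP^a=(i\check e-\dot V\check e\,{\sf m}^+,\ \dot V\check e)$. For scalar solutions $y,\dot y$ of \eqref{Bax0} and of its dotted copy, put
\begin{equation}
\Psi=(y^+-y^-,\ \ u^-y^+-u^+y^-)^T\,,\qquad \dot\Psi=(u^-\dot y^+-u^+\dot y^-,\ \ \dot y^--\dot y^+)\,.
\end{equation}
They obey $\Psi^+-\Psi^-=Ve\,y$, $\check e\,\Psi^\pm=iy$, $\dot\Psi^+-\dot\Psi^-=\dot V\check e\,\dot y$ and $\dot\Psi^\pm e=-i\dot y$. It follows that
\begin{equation}
\cQ_{a|\cdot}=(\Psi,\ {\sf m}\Psi)\,,\qquad \cQ^{a|\cdot}=(-\dot\Psi{\sf m},\ \dot\Psi)
\end{equation}
solve the first two relations in \eqref{Qa} and \eqref{Qb}, with $\bQ=y$ and $\bQ=\dot y$. Comparing exponents with \eqref{as}, we see that at LO $(\bQ_1,\bQ_3)$ and $(\bQ^2,\bQ^4)$ are the vectors $y$ and $\dot y$ of section~\ref{sec:chain}.

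The last relations in \eqref{Qa} and \eqref{Qb}, together with \eqref{bl2}, give the second sheet at leading order:
\begin{equation}\label{Pt}
\tilde\bP_a=-\omega_{24}W\big(1,\,u,\,\tfrac i2u^2,\,\tfrac i6u(u^2+1)\big)\,,\qquad
\tilde\bP^a=\omega_{24}\dot W\big(\tfrac i6u(u^2+1),\,-\tfrac i2u^2,\,u,\,-1\big)\,.
\end{equation}
Thus $X^N\bP_a$ and $X^N\bP^a$ belong to $\cR$. Matching the two sheets of $X^N\bP_1$ at $u=0$ shows that the leading term of $\cB$ is $\cB_0=c\,u^N+\dots$, with $c=-q_N/W$.

So $\cB_0$ is an entire periodic function with an $N$-fold zero. By \eqref{growth} it is a trigonometric polynomial with at most $2\ell$ zeros per period, hence $2\ell\geq N$. In particular, \emph{the usual prescription $\ell=1$ admits no solution of this type with $N\geq3$.} From now on $L\equiv2\ell=2\lceil N/2\rceil$, and
\begin{equation}\label{B0}
\cB_0=c\Big(\frac{\sinh\pi u}{\pi}\Big)^N\times
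\begin{cases}1\,,&N\text{ even},\\ \cosh\pi u+\frac\kappa\pi\sinh\pi u\,,&N\text{ odd},\end{cases}
\end{equation}
with a constant $\kappa$. For even $N$ we set $\kappa=0$.

By \eqref{bl3}, $\omega_{13}=g^{2N}(\delta-1)/\cB_0+\dots$ is small. Therefore \eqref{bl1} reduces to the gluing problem \eqref{glue}, and $y,\dot y\in\cR$ gives the normalization \eqref{norm}. For odd $N$, the function $1/\cB_0$ either has a pole away from $i\mathbb Z$ or, if $\kappa=\pm\pi$, violates \eqref{growth}. This forces $\delta=1$. By \eqref{theta} it means $\theta=0$, which is the Bose symmetry of the gluons.

Conversely, take any solution of the gluing problem, with $\delta=1$ if $N$ is odd, and define $\omega$ by these formulas. The two sheets of $X^N\bP_a$, $X^N\bP^a$ and $X^NM$ match at $u=0$ because of \eqref{Mform} and \eqref{cr}; here $\tilde M\xi=\omega_{24}\,y\,(\xi\wedge\dot y)$ at leading order. The two sheets of $\omega_{13}/\tilde X^N$ take the values $(\delta-1)/c$ and $\lim_{u\to0}u^{-N}y\wedge z$, which agree by \eqref{D0}. So every such spin chain state gives a consistent LO solution of the QSC.

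\subsection{Going under the cut}

Since $\det M=\delta+\cO(g^2)$, the Pfaffian relation gives
\begin{equation}
\omega_{13}=\cO(g^{2K})\,,\qquad K=N\ \text{ if }\delta\neq1\,,\qquad K=N+1\ \text{ if }\delta=1\,.
\end{equation}
Below, $\simeq$ means equality up to $\cO(g^{2K})$. From \eqref{bl1},
\begin{equation}\label{glueK}
z\simeq M\dot y\,,\qquad \dot z\simeq M^\sharp y\,.
\end{equation}

Suppose $y_1(0)\neq0$ at LO; otherwise use the second component, here and in \eqref{main}. The same applies to $\dot y$. Define
\begin{equation}\label{phi}
r_k=\Big[\log\frac{z_1}{y_1}\Big]_k\,,\qquad \varphi=\sum_{k\geq1}r_k\tilde X^k\,,
\end{equation}
and similarly $\dot r_k$, $\dot\varphi$. At each order in $g^2$, $\varphi$ is a polynomial in $1/u$, and $\varphi=g^2r/u+\cO(g^4)$.

The function $\log(z_1/y_1)$ is odd under the tilde, so it equals $\tilde\varphi-\varphi$. Hence $e^{-\varphi}y_1$ is regular. So is $e^{\varphi}z_1$, because $\varphi+\tilde\varphi$ is regular. Next, by \eqref{bl3} the combinations
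\begin{equation}
\frac{y_2}{y_1}-\frac{\omega_{13}}{y_1z_1}\,,\qquad \frac{z_2}{z_1}+\frac{\omega_{13}}{y_1z_1}
\end{equation}
are invariant under the tilde, hence regular. The dotted functions are treated in the same way. Therefore
\begin{equation}\label{reg}
e^{-\varphi}y\,,\quad e^{\varphi}z\,,\quad e^{-\dot\varphi}\dot y\,,\quad e^{\dot\varphi}\dot z\qquad\text{are regular up to }\cO(g^{2K})\,.
\end{equation}
To this accuracy, the cut of each vector is carried by one scalar factor.

\subsection{Asymptotic Baxter equation and the trajectory}

Any two-component vector satisfies the identity $\rho_1y^{[2]}+y^{[-2]}=\rho_2\,y$, where
\begin{equation}
\rho_1=\frac{y\wedge y^{[-2]}}{y^{[2]}\wedge y}\,,\qquad \rho_2=\frac{y^{[2]}\wedge y^{[-2]}}{y^{[2]}\wedge y}\,.
\end{equation}
By \eqref{glueK}, replacing $y$ with $\dot z$ changes $\rho_{1,2}$ only at $\cO(g^{2K})$. At LO the denominators are non-zero constants. So, order by order, $\rho_{1,2}$ have poles only on $i\mathbb Z$. The expression in $y$ excludes poles above $u=i$, and the expression in $\dot z$ excludes poles below $u=-i$. Three points remain.

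At $u=i$ only $y^{[-2]}$ is singular, so by \eqref{reg} $e^{-\varphi(u-i)}\rho_{1,2}$ have no pole. At $u=-i$ only $\dot z^{[2]}$ is singular, so $e^{-\dot\varphi(u+i)}\rho_1$ and $\rho_2$ have no pole. At $u=0$ we use \eqref{Qa} to write
\begin{equation}\label{vp}
y^{[-2]}=v+p\,y\,,\qquad v=-\bP^{a[-2]}\big(\cQ^+_{a|1},\cQ^+_{a|3}\big)^T\,,\qquad p=\bP^{a[-2]}\bP_a\,.
\end{equation}
The vector $v$ is regular and $y\wedge y^{[-2]}=y\wedge v$. The factor $e^\varphi$ therefore cancels in $\rho_1$, which has no pole.

At infinity $\rho_1\to1$ and $\rho_2\to2$. Liouville's theorem gives $\rho_1\simeq e^{\dot\varphi(u+i)+\varphi(u-i)}$, and shows that $t=e^{-\varphi(u-i)}\rho_2$ is rational at each order, with a pole only at $u=0$. Repeating the argument for $\dot y$ and $z$, we obtain
\begin{equation}\label{Bax}
\boxed{\begin{aligned}
e^{\dot\varphi(u+i)}\,y(u+i)+e^{-\varphi(u-i)}\,y(u-i)&\simeq t(u)\,y(u)\,,\\
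e^{\varphi(u+i)}\,\dot y(u+i)+e^{-\dot\varphi(u-i)}\,\dot y(u-i)&\simeq\dot t(u)\,\dot y(u)\,,
\end{aligned}}
\end{equation}
with $t=2+\sum_{k\geq1}t_kX^{-k}$ and similarly for $\dot t$. The first equation also holds for $\dot z$, and the second for $z$. Long-range Baxter equations in the Zhukovsky variable are familiar for local operators \cite{BKM}.

By \eqref{as}, the Wronskian of $y$ behaves as $u^{-w}$, so $\rho_1=1+iw/u+\dots$. Since $\tilde X=g^2/u+\dots$, comparing the $1/u$ terms gives
\begin{equation}
iw\simeq g^2(r_1+\dot r_1)\,.
\end{equation}
This is \eqref{main}. At LO it is the spin chain energy \eqref{w0}. The exponents in \eqref{as} also fix $t_1,t_2,\dot t_1,\dot t_2$.

\subsection{The potential}

The poles of $t$ of order higher than $N$ are determined by the second sheet of $\bP_a$. From \eqref{Qa}, \eqref{bl2} and \eqref{vp},
\begin{equation}\label{pt}
g^{2N}\tilde p=\cB\;v\wedge y+\cO(g^{2N})=-\cB\;y\wedge y^{[-2]}+\cO(g^{2N})\,.
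\end{equation}
Since $X^Np\in\cR$, the left-hand side lies in $X^N\cR$. The factor $y\wedge y^{[-2]}$ is invertible in $\cR$, so $\cB=X^Nf+\cO(g^{2N})$ for some $f\in\cR$. Adding $\tilde X^N\tilde f=\cO(g^{2N})$ makes this expression regular. By periodicity and \eqref{growth},
\begin{equation}
\cB=\sum_{|m|\leq\ell}\cB^{(m)}e^{2\pi mu}+\cO(g^{2N})
\end{equation}
with constant $\cB^{(m)}$. The $N$ zeros of this polynomial near $u=0$ correspond to $2N$ points in the $X$-plane, which play the role of the massless roots of \cite{EGP1}.

Now insert \eqref{vp} into the first component of \eqref{Bax}. This gives $t\simeq e^{-\varphi(u-i)}p+f'$, where $f'$ is a regular function divided by $y_1$, so that $f'\in\cR$. Apply the tilde to the right-hand side and use \eqref{pt} and \eqref{cut}. For all $k\geq0$ the result is
\begin{equation}\label{pot}
\begin{aligned}
t_k&=-g^{2(k-N)}[\cW\cB]_k+\cO(g^{2\min(k,K)})\,,&\qquad \cW&=e^{-\varphi(u-i)}\,y\wedge y^{[-2]}\,,\\
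\dot t_k&=+g^{2(k-N)}[\dot\cW\cB]_k+\cO(g^{2\min(k,K)})\,,&\qquad \dot\cW&=e^{-\dot\varphi(u-i)}\,\dot y\wedge\dot y^{[-2]}\,.
\end{aligned}
\end{equation}
The second line follows in the same way from \eqref{Qb}, with $p$ replaced by $-\bP_a^{[-2]}\bP^a$.

The equations with $0\leq k\leq N$ are $N+1$ linear conditions on $\cB$, which at $g=0$ prescribe its Taylor coefficients through $u^N$. For even $N$ they determine $\cB$ in terms of $t_1,\dots,t_N$. For odd $N$ they leave one parameter, which begins with $\kappa$. The equations with $k>N$ then give the remaining coefficients, $t_k=\cO(g^{2(k-N)})$. The constant normalizations of $\cW$ and $\dot\cW$ drop out.

\subsection{Quantization conditions}

Besides \eqref{glueK} there is an exact set of conditions. For an integer $|m|<\ell$, the function $\omega_{13}e^{2\pi mu}$ is periodic and decays at both ends of the period strip. Its integral around the cut therefore vanishes. The same integral of $\tilde\omega_{13}$ differs only by a sign, so \eqref{bl3} gives
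\begin{equation}\label{mom}
\oint(y\wedge z)\,e^{2\pi mu}\,du=0\,,\qquad |m|<\ell\,.
\end{equation}

To expand \eqref{mom}, write $y\wedge z=\sum_{k\geq1}d_k(X^k-\tilde X^k)$, where $d_k=[y\wedge z]_k$. Since $du=(X-\tilde X)\,dX/X$, the conditions read
\begin{equation}
\sum_{k\geq1}g^{2k}d_k\,\big[(X-\tilde X)f\big]_k=0
\end{equation}
for all $f$ in the span of the $L-1$ exponentials. Their Taylor polynomials of degree $L-2$ are independent, and the span is invariant under $u\to-u$. We can thus choose a basis $f_j$ of definite parity with $[(X-\tilde X)f_j]_k=\delta_{jk}$ for $1\leq j,k<L$. Each $d_j$ with $j<L$ is then a combination of the $g^{2(k-j)}d_k$ with $k\geq L$ and $k-j$ even. In particular,
\begin{equation}\label{NLOq}
[y\wedge z]_k=\cO(g^4)\,,\qquad 0\leq k<L\,.
\end{equation}

\paragraph{The system is closed.}
Call a solution of the LO gluing problem \emph{non-degenerate} if no non-zero first order variation of $q_3,\dots,q_N,\dot q_3,\dots,\dot q_N$ preserves \eqref{glue}. For odd $N$ we also require $r+\dot r\neq0$. We assume this of the state under consideration.

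Suppose all quantities are known below order $g^{2m}$, where $m<K$. Then $\varphi$, $\dot\varphi$, $w$, $t_{1,2}$ and $\dot t_{1,2}$ are known at order $g^{2m}$, because each involves lower order data multiplied by $g^2$. By \eqref{pot}, so are $t_k$ and $\dot t_k$ with $k>N$, up to the one parameter left for odd $N$. The unknown corrections to $t_3,\dots,t_N$ and $\dot t_3,\dots,\dot t_N$ enter \eqref{glueK} linearly, through the linearized LO problem. Non-degeneracy therefore fixes them.

For odd $N$, a change $\epsilon$ of the remaining parameter $\kappa$, at order $g^{2m-2}$, is produced by the translation $u\to u-g^2\epsilon/N$. This translation preserves \eqref{glueK}, and it also changes $t_3,\dots,t_N$. By \eqref{D0} with $\delta=1$, at LO $y\wedge z=u^{N+1}(r+\dot r)W/q_N+\dots$. So the translation changes $d_N$ by
\begin{equation}\label{kappa}
-g^2\epsilon\,\frac{N+1}{N}\,\frac{(r+\dot r)W}{q_N}\neq0\,,
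\end{equation}
and the condition \eqref{mom} on $d_N$ fixes $\epsilon$. By induction, $w$ is determined through order $g^{2K-2}$.

\subsection{Next-to-leading order}

Expanding \eqref{Bax} at large $u$ gives $t_1=g^2(\dot r-r)$ and $t_2=-h(h-1)+w/2$, up to $\cO(g^4)$. From \eqref{pot} and \eqref{B0} we get $t_{N+1}=g^2\kappa q_N+\cO(g^4)$, and the higher $t_k$ are $\cO(g^4)$. The NLO Baxter equation is therefore
\begin{equation}\label{NLO}
\boxed{\Big(1+\frac{g^2\dot r}{u+i}\Big)y^{[2]}+\Big(1-\frac{g^2r}{u-i}\Big)y^{[-2]}
=\Big(2+\frac{g^2(\dot r-r)}{u}+\sum_{k=2}^N\frac{t_k}{X^k}+\frac{g^2\kappa\,q_N}{u^{N+1}}\Big)y}
\end{equation}
together with its dotted copy, which has the same $\kappa$. The numbers $r,\dot r$ are LO data, given by \eqref{cr} and \eqref{w0}. The unknowns are the $\cO(g^2)$ shifts of $t_k$ and $\dot t_k$, $3\leq k\leq N$, and $\kappa$ if $N$ is odd. They are subject to \eqref{glueK} and \eqref{NLOq}. At this order the brackets are ordinary Laurent coefficients in $u$:
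\begin{equation}\label{br}
f=\sum_kf_ku^k\quad\Rightarrow\quad[f]_k=f_k+(k+2)\,g^2f_{k+2}+\cO(g^4)\,.
\end{equation}
When $K\geq3$, equation \eqref{main} then gives $w$ through $g^4$.

There are more conditions than unknowns. We prove in appendix~\ref{app:solv} that they have exactly one solution for every non-degenerate state.

\paragraph{Two gluons.}
For $N=2$ we have $g^2r=g^2\dot r=iw/2$. At $n=0$, \eqref{NLO} is then the NLO Baxter equation of \cite{AGK}. Since $e^{i\theta}=(-1)^n$, even $n$ has $K=2$, and \eqref{main} is the LO formula of that paper. Odd $n$ has $K=3$, so \eqref{main} must be correct at NLO. Appendix~\ref{app:two} shows that it equals the Kotikov--Lipatov eigenvalue for all odd $n$ and all $\Delta$.

\subsection{The odderon}

The Janik--Wosiek trajectory has $N=3$, $n=0$ and $\dot q_3=-q_3$ \cite{JW,KKM}. For $n=0$, the NLO system is invariant under
\begin{equation}
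y(u)\leftrightarrow z(-u)\,,\qquad \dot y(u)\leftrightarrow\dot z(-u)\,,\qquad t(u)\leftrightarrow\dot t(-u)\,,
\end{equation}
with the two components of each vector exchanged. This map preserves the LO state and reverses the sign of $\kappa$. By uniqueness,
\[
\kappa=0\,,\qquad \dot t_3=-t_3\,,\qquad z_1(u)\propto y_2(-u)\,,\qquad z_2(u)\propto y_1(-u)\,,
\]
and likewise for the dotted functions. From \eqref{cr}, $r-\dot r=2q_2/q_3$, where $q_2=(1-\Delta^2)/4$. With $\gamma=g^2q_2/q_3$, equation \eqref{NLO} becomes
\begin{equation}\label{odd1}
\Big(1+\frac{\frac{iw}2-\gamma}{u+i}\Big)y^{[2]}+\Big(1-\frac{\frac{iw}2+\gamma}{u-i}\Big)y^{[-2]}
=\Big(2-\frac{2\gamma}{u}+\frac{q_2+\frac w2}{X^2}+\frac{t_3}{X^3}\Big)y\,.
\end{equation}
The functions $\dot y$ solve the same equation with $(\gamma,t_3)\to(-\gamma,-t_3)$.

The function $y\wedge z$ is now a combination of $y_1(u)y_1(-u)$ and $y_2(u)y_2(-u)$. Both products are even, and by \eqref{reg} they are regular through $\cO(g^2)$. So \eqref{NLOq} says that their ratio is constant up to $\cO(X^4)$. The quantization condition and the trajectory become
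\begin{equation}\label{odd2}
\boxed{\Big[\log\frac{y_1}{y_2}\Big]_2=\cO(g^4)\,,\qquad iw=-g^2\big[\log(y_1y_2\,\dot y_1\dot y_2)\big]_1+\cO(g^6)\,.}
\end{equation}
The first equation quantizes $q_3$ at LO, and at NLO it is a linear equation for $t_3-q_3$. The second gives the NLO odderon. For the intercept one takes the limit $h\to\frac12$, in which the first equation reads $\partial_h[\log y_1]_2=0$ and $y_2\to y_1$. The NNLO term follows from one more step of the recursion in the previous section, since $K=4$.

\section{Discussion}

We have located the states of $N$ reggeized gluons in the QSC. They carry the same charges as the pomeron and differ from it by the number of harmonics in $\omega_{24}$. The reduction to two second order Baxter equations holds up to an order that grows with $N$. It extends the integrability of the colour-singlet spectrum beyond the leading logarithms.

The prescription \eqref{growth} remains an assumption. It is supported by the LO agreement for all $N$, by the emergence of Bose symmetry for odd $N$, and by the NLO test at $N=2$. A direct test would be to compare \eqref{odd2} with first order perturbation theory for the kernel of \cite{BFLV}. It is tempting to read $\ell$ as the number of pairs of Wilson lines in the trace, with $\ell=1$ the dipole and $\ell=2$ the quadrupole, but we have not derived this.

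For even $N$ we found no restriction on the quasimomentum at the orders considered. The physical values have to be selected by hand: $\theta=0$ for $N$ gluons, and $\theta=\pi$ for the descendant states of $N+1$ gluons \cite{BLV,Vacca}.

Two further steps would be natural. One is to include $\omega_{13}$ in \eqref{bl1}, which gives the wrapping corrections. The other is to use \eqref{PLO} as a starting point for a numerical solution with $\ell=2$, and to follow the Janik--Wosiek odderon to strong coupling.

\appendix

\section{Solvability of the NLO system}\label{app:solv}

We work up to $\cO(g^4)$ and first keep $\kappa$ fixed. Let $y^\uparrow$, $\dot y^\uparrow$ be the pure solutions of \eqref{NLO} and its dotted copy that are analytic in the lower half-plane. We normalize them as $y$, $\dot y$ at $u\to+\infty$, and define periodic matrices by $y^\uparrow=\Omega y$ and $\dot y^\uparrow=\dot\Omega\dot y$. Both matrices tend to the identity at $+\infty$. The gluing condition is then
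\begin{equation}
\Xi\equiv G\dot\Omega-\Omega^\sharp G=0\,,
\end{equation}
where $z=G\dot y^\uparrow$ and $G$ is constant and diagonal. There are $2N-3$ unknowns: the shifts of $t_k$, of $\dot t_k$ and of $G_{11}/G_{22}$. They enter the $\cO(g^2)$ term $\Xi^{(1)}$ linearly. The linear part is injective by non-degeneracy, because $M$ is not diagonal (see below). It suffices to show that $\Xi^{(1)}$ always lies in a fixed space of dimension $2N-3$.

\paragraph{Poles.}
Equation \eqref{NLO}, shifted by $\pm i$, shows that $e^{-\varphi}y$ and $e^{\dot\varphi}y^\uparrow$ are regular at $u=0$. Writing $\Omega$ as in \eqref{Mform} and eliminating $y^{[-2]}$ by \eqref{NLO}, we get
\begin{equation}
\Omega=t\,e^{-\dot\varphi}A_1+e^{-\varphi-\dot\varphi}A_2+A_3
\end{equation}
with regular $A_i$. Hence $\Pi\,\Omega$ is regular for
\begin{equation}
\Pi=u^N+g^2\Big(\frac{q_{N-1}}{q_N}+\dot r-\kappa\Big)u^{N-1}-Ng^2u^{N-2}\,.
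\end{equation}
By \eqref{cr}, the dotted equation gives the same $\Pi$. So $\Xi^{(1)}$ has a pole of order at most $N$.

\paragraph{Limits and determinants.}
At $-\infty$, both $\dot\Omega$ and $\Omega^\sharp$ tend to $e^{i\pi w}\,{\rm diag}(e^{2\pi ih},e^{-2\pi ih})$, because $\dot h-h$ is an integer. Thus $\Xi$ vanishes at both infinities. The determinants of $\Omega$ and $\dot\Omega$ are periodic and bounded at infinity, and they have the same singular factor $e^{-\varphi-\dot\varphi}=1-iw/u$. They are therefore equal.

Put $\zeta=e^{2\pi u}$, $\mathsf L=(\zeta-1)^NM$ at LO, and $\mathsf K=(\zeta-1)^N\Xi^{(1)}/\zeta$. The entries of $\mathsf L$ are polynomials of degree at most $N$, and those of $\mathsf K$ have degree at most $N-2$. Equality of the determinants gives
\begin{equation}\label{tr}
{\rm tr}\,(\mathsf L^\sharp\mathsf K)=0\,.
\end{equation}

\paragraph{Dimension.}
We claim that \eqref{tr} consists of $2N-1$ independent conditions. Otherwise some non-zero linear functional on polynomials of degree $\leq2N-2$ would annihilate all products $\mathsf L_{ij}\zeta^k$, $0\leq k\leq N-2$. By Sylvester's theorem \cite[section 1.3]{IK}, the binary forms annihilated in this way make up an ideal with two generators, of degrees $1\leq d\leq d'$ with $d+d'=2N$.

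If $d<N$, the four entries $\mathsf L_{ij}$ have a common zero on the Riemann sphere. This is impossible, since $\mathsf L(1)\neq0$ and $M$ is invertible elsewhere.

If $d=N$, the entries span at most two dimensions. But the two diagonal entries are already independent at $\zeta=0,\infty$, because $2h\notin\mathbb Z$, and the off-diagonal entries vanish at these points. So $M$ would be diagonal. Its entries would then have neither zeros nor poles away from $\zeta=1$, and would be constant. This contradicts \eqref{Mform}.

The solutions of \eqref{tr} thus form a space of dimension $4(N-1)-(2N-1)=2N-3$. The gluing condition has a unique solution for each $\kappa$.

\paragraph{The conditions \eqref{NLOq}.}
As in \eqref{tD0}, the gluing condition implies
\begin{equation}
t\;y\wedge z=R\equiv e^{\dot\varphi(u+i)}\,y^{[2]}\wedge z+e^{-\varphi(u-i)}\,\dot z^{[-2]}\wedge\dot y\,.
\end{equation}
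At order $g^2$, the only pole of $R$ comes from $z$ and $\dot y$, and it equals $-g^2W(r+\delta\dot r)/u$. By \eqref{D0} this is $-g^2R_0'(0)/u$, where $R_0$ is the LO value. Since $X=u-g^2/u+\dots$, the function $R$ contains no negative powers of $X$. Dividing by $t$, we find
\begin{equation}
[y\wedge z]_k=0\quad(k\leq N-2)\,,\qquad [y\wedge z]_{N-1}=-g^2\kappa\,(1-\delta)\,W/q_N\,.
\end{equation}
The last expression vanishes, because $\kappa=0$ for even $N$ and $\delta=1$ for odd $N$. For even $N$ this is all of \eqref{NLOq}. For odd $N$ the remaining condition $[y\wedge z]_N=0$ is linear in $\kappa$, with the non-zero coefficient found in \eqref{kappa}. It fixes $\kappa$ uniquely.

\section{Two gluons with odd conformal spin}\label{app:two}

Put $s=-iu$ and $m_\pm=\frac12(1+|n|\pm\Delta)$. For $N=2$, equation \eqref{NLO} reads
\begin{equation}
\Big(1+\frac{w/2}{s+1}\Big)Y(s+1)+\Big(1-\frac{w/2}{s-1}\Big)Y(s-1)=\Big(2+\frac{\lambda-w/2}{s^2}-\frac{2g^2\lambda}{s^4}\Big)Y(s)\,,
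\end{equation}
with $\lambda=m(m-1)$. Let $Y_m\sim s^{1-m-w/2}$ be its pure solution analytic for ${\rm Re}\,s>0$. For $n>0$, the four functions in \eqref{main} are $Y_{m_\pm}(s)$ and $Y_{m_\pm}(-s)$. For $n<0$ one uses the second components. By \eqref{br},
\begin{equation}\label{wY}
w=2g^2\sum_{m=m_\pm}\big(\{\log Y_m\}_1-3g^2\{\log Y_m\}_3\big)+\cO(g^6)\,,
\end{equation}
where $\{\cdot\}_k$ is the coefficient of $s^k$. We take ${\rm Re}\,m>1$ and continue in $m$ at the end.

Write $Y=s^2\int_0^\infty e^{-s\tau}f(\tau)\,d\tau$. Then
\begin{equation}
4\sinh^2\tfrac\tau2\;f''-w\sinh\tau\;f'=(\lambda-\tfrac w2)f-2g^2\lambda\,\partial^{-2}f\,,
\end{equation}
where $\partial^{-1}$ integrates from $0$. At LO the solution is the Legendre function $f_m=2Q_{m-1}(\coth\frac\tau2)$. At large $\tau$, $f_m=\tau+c_1$ up to exponentially small terms, where $c_1=-2S_1(m-1)$ and $S_k$ are the analytically continued harmonic sums. We write the LO solution as $\log Y_m=c_1s+c_2s^2+c_3s^3+\dots$.

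\paragraph{First order corrections.}
The terms with $w$ are solved by $\delta f=\frac w2f_m\log(2\sinh\frac\tau2)$. This gives $\delta Y=\frac w{2s}+\frac w4c_1+\cO(s^2)$, and so $\delta\{\log Y\}_1=-\frac w2c_2$.

For the term with $g^2$, we integrate the Wronskian of $f_m$ and $\delta f$, and then integrate by parts twice:
\begin{equation}
\delta\{\log Y\}_1=2g^2\int_0^\infty f_m''\,\partial^{-2}f_m\,d\tau=2g^2(c_3+I)\,,\qquad
I=\lim_{T\to\infty}\Big(\int_0^Tf_m^2\,d\tau-\frac{(T+c_1)^3}{3}\Big).
\end{equation}
Here we used that $\partial^{-2}f_m$ has the Laplace transform $Y_m/s^4$. Thus \eqref{wY} becomes
\begin{equation}\label{wc}
w=2g^2\sum_{m=m_\pm}\Big(c_1-\frac w2c_2+g^2(2I-c_3)\Big)\,.
\end{equation}

\paragraph{The constants.}
The Legendre recurrences are
\begin{equation}
f_{m+1}=\coth\tfrac\tau2\,f_m-\tfrac2mf_m'\,,\qquad f_m=\coth\tfrac\tau2\,f_{m+1}+\tfrac2mf'_{m+1}\,.
\end{equation}
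They imply $f_{m+1}^2-f_m^2=-\frac2m(f_mf_{m+1})'$, and hence $I(m+1)-I(m)=8/(3m^3)$. They also imply $Y_{m-1}-Y_{m+1}=2s\big(\frac1{m-1}+\frac1m\big)Y_m$. With $\sigma(m)=\frac{1}{2m}\big(c_2(m)-c_2(m+1)\big)$, the orders $s^2$ and $s^3$ of this relation are
\begin{equation}
\begin{aligned}
c_2(m+1)-c_2(m-1)&=\tfrac2{(m-1)^2}-\tfrac2{m^2}\,,\\
c_3(m+1)-c_3(m-1)&=\tfrac43\big(\tfrac1{m^3}+\tfrac1{(m-1)^3}\big)+4\sigma(m-1)-4\sigma(m)\,.
\end{aligned}
\end{equation}
At large $m$, $f_m\to2K_0(2me^{-\tau/2})$. So $I$ has a finite limit, and $m^{2s}Y_m\to\Gamma(1+s)^2$, which gives $c_2\to\zeta_2$ and $c_3\to-\frac23\zeta_3$. Together with $I(1)=0$, these limits fix the solutions of the recurrences:
\begin{equation}
I=\tfrac83S_3(m-1)\,,\qquad c_2=\zeta_2+2\beta'(m)\,,\qquad c_3=\tfrac43S_3(m-1)-2\zeta_3-4T(m)\,.
\end{equation}
Here $\beta'(m)=-\sum_{j\geq0}(-1)^j/(m+j)^2$, $\sigma(m)=1/m^3+2\beta'(m)/m$ and $T(m)=\sum_{j\geq0}(-1)^j\sigma(m+j)$. Substituting into \eqref{wc},
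\begin{equation}\label{w2}
w=\sum_{m=m_\pm}\Big(-4g^2S_1(m-1)-2g^2w\big(\beta'(m)+\tfrac12\zeta_2\big)+4g^4\big(3\zeta_3+\psi''(m)+2T(m)\big)\Big)+\cO(g^6)\,.
\end{equation}

\paragraph{Comparison.}
The eigenvalue of \cite[section 3.2]{KL} is \eqref{w2} with $T(m)$ replaced by $-\Phi_2(m)-\beta'(m)S_1(m-1)$, where
\begin{equation}
\Phi_2(m)=\sum_{k\geq0}\frac{\beta'(k+1)+(-1)^k\psi'(k+1)}{k+m}-\sum_{k\geq0}\frac{(-1)^kS_1(k)}{(k+m)^2}\,.
\end{equation}
Comparing poles gives $\Phi_2(m)+\Phi_2(m+1)=S_1(m-1)/m^2-\beta'(m)/m$. Both $T$ and $-\Phi_2-\beta'S_1$ therefore solve $f(m)+f(m+1)=\sigma(m)$. Both vanish as $m\to+\infty$, so they coincide, and the two eigenvalues agree.

\begin{thebibliography}{99}
\bibitem{GKLV1} N.~Gromov, V.~Kazakov, S.~Leurent and D.~Volin, Phys. Rev. Lett. 112 (2014) 011602 [arXiv:1305.1939].
\bibitem{GKLV2} N.~Gromov, V.~Kazakov, S.~Leurent and D.~Volin, JHEP 09 (2015) 187 [arXiv:1405.4857].
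\bibitem{GLSV} N.~Gromov, F.~Levkovich-Maslyuk, G.~Sizov and S.~Valatka, JHEP 07 (2014) 156 [arXiv:1402.0871].
\bibitem{AGK} M.~Alfimov, N.~Gromov and V.~Kazakov, JHEP 07 (2015) 164 [arXiv:1408.2530].
\bibitem{GLS} N.~Gromov, F.~Levkovich-Maslyuk and G.~Sizov, Phys. Rev. Lett. 115 (2015) 251601 [arXiv:1507.04010].
\bibitem{CHH} S.~Caron-Huot and M.~Herranen, JHEP 02 (2018) 058 [arXiv:1604.07417].
\bibitem{AGS} M.~Alfimov, N.~Gromov and G.~Sizov, JHEP 07 (2018) 181 [arXiv:1802.06908].
\bibitem{PS} A.~Prygarin and C.~C.~Madjuogang Sandeu, arXiv:2607.17608.
\bibitem{Vel} V.~N.~Velizhanin, arXiv:2106.06527.
\bibitem{KPS} R.~Klabbers, M.~Preti and I.~M.~Sz\'ecs\'enyi, Phys. Rev. Lett. 132 (2024) 191601 [arXiv:2307.15107].
\bibitem{EGP1} S.~Ekhammar, N.~Gromov and M.~Preti, arXiv:2406.18639.
\bibitem{EGP2} S.~Ekhammar, N.~Gromov and M.~Preti, arXiv:2507.15983.
\bibitem{Bartels} J.~Bartels, Nucl. Phys. B175 (1980) 365.
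\bibitem{KP} J.~Kwieci\'nski and M.~Prasza\l owicz, Phys. Lett. B94 (1980) 413.
\bibitem{Lipatov} L.~N.~Lipatov, JETP Lett. 59 (1994) 596 [hep-th/9311037].
\bibitem{FK} L.~D.~Faddeev and G.~P.~Korchemsky, Phys. Lett. B342 (1995) 311 [hep-th/9404173].
\bibitem{JW} R.~A.~Janik and J.~Wosiek, Phys. Rev. Lett. 82 (1999) 1092 [hep-th/9802100].
\bibitem{DKKM} S.~E.~Derkachov, G.~P.~Korchemsky, J.~Kota\'nski and A.~N.~Manashov, Nucl. Phys. B645 (2002) 237 [hep-th/0204124].
\bibitem{KKM} G.~P.~Korchemsky, J.~Kota\'nski and A.~N.~Manashov, Phys. Lett. B583 (2004) 121 [hep-ph/0306250].
\bibitem{dVL} H.~J.~de Vega and L.~N.~Lipatov, Phys. Rev. D64 (2001) 114019 [hep-ph/0107225].
\bibitem{BLV} J.~Bartels, L.~N.~Lipatov and G.~P.~Vacca, Phys. Lett. B477 (2000) 178 [hep-ph/9912423].
\bibitem{BFLV} J.~Bartels, V.~S.~Fadin, L.~N.~Lipatov and G.~P.~Vacca, arXiv:1210.0797.
\bibitem{KL} A.~V.~Kotikov and L.~N.~Lipatov, Nucl. Phys. B661 (2003) 19 [hep-ph/0208220].
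\bibitem{MV} C.~Marboe and D.~Volin, Nucl. Phys. B899 (2015) 810 [arXiv:1411.4758].
\bibitem{BKM} A.~V.~Belitsky, G.~P.~Korchemsky and D.~M\"uller, Nucl. Phys. B768 (2007) 116 [hep-th/0605291].
\bibitem{Vacca} G.~P.~Vacca, hep-ph/0007067.
\bibitem{IK} A.~Iarrobino and V.~Kanev, \emph{Power Sums, Gorenstein Algebras, and Determinantal Loci}, Lecture Notes in Math. 1721, Springer (1999).
\end{thebibliography}

\end{document}
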